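\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\T}{\mathcal T}
\newcommand{\emb}{\operatorname{Emb}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\conf}{\operatorname{Conf}}

\title{A short proof of Munson's theorem\\ on embeddings in the 3/4 range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Munson showed that when $3n\geq 4m+5$, a single twisted cobordism class decides whether an isovariant map comes from an embedding $M^m\to\RR^n$. We give a short proof of his theorem, in its full form for spaces of embeddings. The main observation is that the space of triangles in $\RR^n$ is homotopy equivalent, by explicit formulas, to the space of triples of unit vectors which are not all equal. This gives an exact model for the third stage of the Taylor tower, and the cobordism class then comes from one application of the Blakers--Massey theorem. Like Munson, we take the Goodwillie--Klein convergence theorem as given.
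\end{abstract}

\section{Introduction}

General position is enough to embed a smooth manifold $M^m$ in $\RR^n$ when $n\geq 2m+1$, as Whitney \cite{Wh} observed. In smaller dimensions there are double points to remove, and Haefliger \cite{Ha} found that for $2n\geq 3m+3$ the whole problem can be stated in terms of pairs of points of $M$.

\begin{defn}
A smooth map $F:M\times M\to\RR^n$ is \textsl{isovariant} if $F(y,x)=-F(x,y)$, if $F$ vanishes only on the diagonal, and if its derivative in the first variable is injective along the diagonal. We write $I(M)$ for the space of these maps.
\end{defn}

An embedding $f$ gives the isovariant map $f(x)-f(y)$. By the theorem of Haefliger and Dax \cite{Da}, in the form given in \cite[\S4]{GW}, the resulting map $\emb(M,\RR^n)\to I(M)$ is $(2n-3m-3)$-connected. In the calculus of Goodwillie and Weiss \cite{We,GW}, $I(M)$ is the second stage $\T_2\emb(M,\RR^n)$ of a tower of approximations to the space of embeddings.

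Munson \cite{Mu} found the next obstruction. To a generic isovariant map $F$ he assigns the manifold $Z(F)$ of those triples $\{x_1,x_2,x_3\}$ for which $F(x_2,x_3)$, $F(x_3,x_1)$ and $F(x_1,x_2)$ have a common direction. For an embedding these vectors add up to zero, so $Z(F)$ is empty. The assignment defines a map $\kappa$ to a cobordism space $C_3(M)$, which we recall in Section \ref{cob}.

\begin{thm}[Munson]\label{main}
The square
$$
\begin{CD}
\emb(M^m,\RR^n) @>>> \ast\\
@VVV @VVV\\
\T_2\emb(M^m,\RR^n) @>\kappa>> C_3(M^m)
\end{CD}
$$
in which $\ast$ is the empty manifold, is $(3n-4m-5)$-cartesian.
\end{thm}

\begin{cor}
Suppose $3n\geq 4m+5$. An isovariant map $F$ can be deformed to one coming from an embedding if and only if $Z(F)$ is null-cobordant.
\end{cor}

We will deduce this from a statement which involves no range of dimensions. Put
$$
X=S^{n-1}\times S^{n-1}\times S^{n-1},\qquad D=\{(u,u,u)\}\subset X,\qquad X_0=X\setminus D.
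$$
The directions of the three vectors above define a $\Sigma_3$-map $\phi_F:M[3]\to X$, where $M[3]$ is the configuration space of ordered triples, completed by a boundary along which points collide. This boundary always goes to $X_0$.

\begin{thm}\label{model}
The space $\T_3\emb(M,\RR^n)$ is equivalent to the space of isovariant maps $F$ together with an equivariant homotopy from $\phi_F$ to a map into $X_0$, throughout which $\partial M[3]$ stays in $X_0$.
\end{thm}

Lifting from $\T_2$ to $\T_3$ is therefore the problem of moving a map off a submanifold $D$. In a stable range such a problem is governed by the cobordism class of the preimage of $D$, and here that preimage, divided by $\Sigma_3$, is $Z(F)$.

Munson's proof goes differently. He establishes isotopy invariance, excision and a Thom isomorphism for cobordism spaces, and carries a connectivity estimate through a handle induction to reach the case of three points. There he analyzes a homotopy fiber by the James construction, writes down a polynomial representative of a Whitehead product, recognizes it by a linking number, and solves for the zeros which compute $\kappa$ on it. We need none of these steps. Our comparison on unions of balls is an equivalence (Lemma \ref{triangle}), so Weiss's recognition theorem applies as it stands. The cobordism space is never used as a functor. The generator on which $\kappa$ must be evaluated is simply a disk normal to $D$. The one deep input is the same in both proofs, namely the Goodwillie--Klein estimate (Theorem \ref{gk}). It compares embeddings with $\T_3$ and says nothing about $\kappa$ or cobordism, and we do not reprove it.

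Several of the ideas come from earlier work. The obstruction and its defining equations are Munson's. The closest later work is that of Arone and Krushkal \cite{AK}, on a related tower for embeddings of complexes. They express the obstruction by an equivariant map to $\Omega^2QS^{2n}$, relate it to the diagonal $D$, and prove an equivariant form of Munson's three-point estimate. We use the same target, and our Lemmas \ref{triangle} and \ref{stable} together recover that estimate. General descriptions of the tower by configuration spaces, with conditions where points collide, are due to Weiss \cite[\S9]{We}, Turchin \cite{Tu}, and Krannich and Kupers \cite[\S5]{KK}. Theorem \ref{model} is a concrete statement of this kind, which we prove directly. The principle relating disjunction to cobordism is that of Hatcher and Quinn \cite{HQ}, and deriving it from the Blakers--Massey theorem follows Klein and Williams \cite{KW}. What we add is the explicit equivalence of Lemma \ref{triangle} and the proof it makes possible.

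\subsection{Conventions}

The manifold $M$ is closed or is the interior of a compact manifold, and $m<n$. (This finiteness is used only in Section \ref{low}.) We write $\binom M3$ for the space of three-element subsets of $M$, $S^V$ for the one-point compactification of a vector space $V$, and $Q$ for $\Omega^\infty\Sigma^\infty$. Mapping spaces are simplicial sets, whose simplices are smooth families when the maps are smooth. An equivalence is a weak equivalence. We abbreviate $\emb(U,\RR^n)$ to $\emb(U)$.

\section{Preliminary material}

\subsection{Square diagrams}\label{squares}

A map is \textsl{$k$-connected} if all its homotopy fibers are $(k-1)$-connected; for $k<0$ this is no condition. A square is \textsl{$k$-cartesian} if the map from its initial corner to the homotopy pullback of the others is $k$-connected. Equivalently, the maps between its vertical homotopy fibers are all $k$-connected. It is \textsl{cartesian} if this holds for every $k$. We use the following standard facts; see \cite[\S\S1--2]{Go} for the first two.

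\begin{enumerate}
\item[(a)] If two squares placed side by side are $k$-cartesian, so is the outer square. If the right and outer squares are cartesian, so is the left one.
\item[(b)] (Blakers--Massey) A homotopy pushout square whose two initial maps are $p$-connected and $q$-connected is $(p+q-1)$-cartesian.
\item[(c)] (Freudenthal) The map $S^k\to QS^k$ is $(2k-1)$-connected.
\item[(d)] (Obstruction theory) A map of fibrations over a $d$-dimensional complex which is $k$-connected on fibers is $(k-d)$-connected on spaces of sections. The sections may be prescribed on a subcomplex.
\end{enumerate}

\subsection{The Taylor tower}

Let $G$ be a cofunctor (contravariant functor) from open subsets of $M$ to spaces. It is \textsl{good} if it takes isotopy equivalences to equivalences and increasing unions to homotopy limits. It is \textsl{polynomial of degree $\leq k$} if it is good and, whenever $A_0,\dots,A_k$ are disjoint closed subsets of an open set $U$, the map
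$$
G(U)\to\operatorname*{holim}_{\emptyset\neq S\subset\{0,\dots,k\}}G\Big(U\setminus\bigcup_{i\in S}A_i\Big)
$$
is an equivalence. Degree $\leq k$ implies degree $\leq k+1$, and a homotopy pullback of cofunctors of degree $\leq k$ has degree $\leq k$ \cite[2.5]{We}. Let $\mathcal O_k$ be the poset of open sets diffeomorphic to a disjoint union of at most $k$ open balls. Then $\T_kG(U)$ is the homotopy limit of $G$ over the members of $\mathcal O_k$ contained in $U$.

\begin{thm}[{\cite[5.1, 6.1]{We}}]\label{weiss}
Let $G\to G'$ be a map of good cofunctors which is an equivalence on $\mathcal O_k$, and let $G'$ be polynomial of degree $\leq k$. Then the maps $\T_kG\to\T_kG'\leftarrow G'$ are equivalences. If $G$ is also polynomial of degree $\leq k$, then $G\to G'$ is an equivalence.
\end{thm}

\begin{thm}[{\cite{GK}, \cite[2.5]{GW}}]\label{gk}
If $n-m\geq 3$, the map $\emb(M)\to\T_k\emb(M)$ is $(k(n-m-2)+1-m)$-connected. For $k=3$ this number is $3n-4m-5$.
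\end{thm}

The cofunctor $\emb$ is good \cite[1.4]{We}. The cofunctor $I$ is polynomial of degree $\leq 2$, and $\emb\to I$ is an equivalence on $\mathcal O_2$ \cite[4.2, 4.3]{GW}. (The model used there involves maps $(F_1,F_2)$ to $\RR^n\times\RR^n$. Passing to $F_1-F_2$ discards only contractible choices.) This is the identification of $\T_2\emb$ with $I$ on which the statement of Theorem \ref{main} rests.

\subsection{The space of triples}

Embed $M$ in a Euclidean space. To a triple of distinct points of $M$ attach the directions of the vectors $x_i-x_j$ and the ratios $|x_i-x_j|/|x_i-x_k|\in[0,\infty]$. The \textsl{Fulton--MacPherson completion} $M[3]$ is the closure of the space of triples in the product of $M^3$ with these spheres and intervals. We need only its basic properties, for which see \cite{Si}. It is a $3m$-manifold with corners on which $\Sigma_3$ acts freely. Its boundary is the part over the fat diagonal of $M^3$. It is natural for embeddings and isotopies, and for $U\subset M$ open, $U[3]$ is the part over $U^3$. The space $M[2]$ is defined in the same way.

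For a pair of $\Sigma_3$-spaces $(E,E_0)$, let $\Gamma(U;E,E_0)$ be the space of equivariant maps $(U[3],\partial U[3])\to(E,E_0)$. Restriction to the boundary is a fibration, so this space is equivalent to the homotopy pullback of
\begin{equation}\label{pair}
\map^{\Sigma_3}(U[3],E)\to\map^{\Sigma_3}(\partial U[3],E)\leftarrow\map^{\Sigma_3}(\partial U[3],E_0).
\end{equation}

\begin{lem}\label{poly}
The cofunctor $\Gamma(-;E,E_0)$ is polynomial of degree $\leq 3$.
\end{lem}

\begin{proof}
We apply the argument of \cite[2.4]{We} to each term of (\ref{pair}). Let $K(U)$ be $U[3]$ or $\partial U[3]$. The term is a space of sections of a bundle over $K(U)/\Sigma_3$, and such a space is the homotopy limit of the section spaces over the finite intersections of any open cover of the base. Now $K$ takes isotopy equivalences to equivariant homotopy equivalences, and it preserves finite intersections and increasing unions. Finally $K(U)=\bigcup_{i=0}^3K(U\setminus A_i)$, because three points cannot meet four disjoint sets.
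\end{proof}

\section{The cobordism space and the obstruction}\label{cob}

\subsection{The space $C_3(M)$}

Let $P=\{a\in\RR^3:a_1+a_2+a_3=0\}$, with $\Sigma_3$ permuting the coordinates. We also write $P$ for the associated plane bundle on $\binom M3$. Let $\Sigma_3$ act on $(\RR^n)^3$, and hence on $X$, by permuting the factors and multiplying by the sign of the permutation. Let $W$ be the quotient of $(\RR^n)^3$ by the diagonal copy of $\RR^n$. Rotation through a right angle identifies $P\otimes\mathrm{sign}$ with $P$, so $W\cong nP$. Put
$$
Y=\operatorname*{colim}_N\ \map_*\big(S^{P\oplus\RR^N},S^{W\oplus\RR^N}\big),
$$
with $\Sigma_3$ acting by conjugation, and let $Y_0\subset Y$ consist of the maps which miss $0$. Ignoring the action, $Y\simeq QS^{2n-2}$. Each stage of $Y_0$ is contractible, since a sphere with $0$ removed contracts to $\infty$.

\begin{defn}
$C_3(M)=\Gamma(M;Y,Y_0)$.
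\end{defn}

This is the cobordism space of \cite{Mu} in its Pontryagin--Thom form. To recall the translation, take an element which lies at a finite stage $N$ and is transverse to $0$. Its zero set in $M[3]\times P\times\RR^N$ misses the boundary. Dividing by $\Sigma_3$ gives a manifold $Z$ of dimension $3m-2n+2$, a map $Z\to\binom M3$ which is proper over $M^3/\Sigma_3$, and a stable isomorphism
$$
TZ\oplus nP\cong T\tbinom M3\oplus P.
$$
The action is free, so ordinary transversality applies. By the Pontryagin--Thom theorem, the transverse simplices form a subcomplex equivalent to $C_3(M)$, and taking zero sets is an equivalence from it to the simplicial set of such manifolds and their cobordisms. If $M$ is closed then so is $Z$, and in the notation of \cite{Mu}
$$
\pi_kC_3(M)=\Omega_{3m-2n+2+k}^{(n-1)P-T\binom M3}\tbinom M3 .
$$
The elements with empty zero set form the subspace $\Gamma(M;Y_0,Y_0)$. It is contractible by (d), and it is the corner $\ast$ in Theorem \ref{main}.

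\subsection{The map $\kappa$}

For $F\in I(U)$ and distinct points $x_1,x_2,x_3$ of $U$, put
$$
\phi_F(x_1,x_2,x_3)=\left(\frac{F(x_2,x_3)}{|F(x_2,x_3)|},\ \frac{F(x_3,x_1)}{|F(x_3,x_1)|},\ \frac{F(x_1,x_2)}{|F(x_1,x_2)|}\right)\in X.
$$
This is equivariant because $F$ is antisymmetric.

\begin{lem}\label{extend}
The map $\phi_F$ extends to a map $(U[3],\partial U[3])\to(X,X_0)$, continuously in families. If $F$ comes from an embedding, all of $U[3]$ goes to $X_0$.
\end{lem}

\begin{proof}
In a convex chart, $F(x,y)=L(x,y)(x-y)$, where $L(x,y)$ is the mean of the derivative of $F(-,y)$ along the segment from $y$ to $x$. The linear map $L(x,x)$ is injective. So the direction of $F(x,y)$ is a continuous function of $x$, $y$ and the direction of $x-y$, even when $x=y$. This gives the extension.

Let $(u_1,u_2,u_3)$ be its value at a boundary point. If $x_1=x_2\neq x_3$, then $u_1=-u_2$, and the other double collisions are similar. Suppose $x_1=x_2=x_3=x$, and let $\xi_1,\xi_2,\xi_3$ be the limiting directions of $x_2-x_3$, $x_3-x_1$, $x_1-x_2$ in a chart. The convex hull of the $\xi_i$ contains $0$, since this is a closed condition which holds for distinct points. Hence the $\xi_i$ are not all equal. Neither are the directions $u_i$ of the vectors $L(x,x)\xi_i$.

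If $F$ comes from an embedding, the three values of $F$ at an interior point have sum zero, so their directions are not all equal.
\end{proof}

Define a $\Sigma_3$-map $c:X\to\map_*(S^P,S^W)\subset Y$ by
$$
c(u)(a)=\big[\,e^{a_1}u_1,\ e^{a_2}u_2,\ e^{a_3}u_3\,\big]\in W.
$$
As $a\to\infty$ in $P$, the largest $e^{a_i}$ tends to infinity while the smallest is at most $1$. So $c(u)(a)\to\infty$ uniformly in $u$, and $c$ is well defined. Also
\begin{equation}\label{zeros}
c(u)(a)=0\quad\Longleftrightarrow\quad a=0\text{ and }u\in D,
\end{equation}
so $c$ is a map of pairs $(X,X_0)\to(Y,Y_0)$.

\begin{defn}
The map $\kappa:I(M)\to C_3(M)$ is given by $\kappa(F)=c\circ\phi_F$.
\end{defn}

By (\ref{zeros}), the zero set of $\kappa(F)$ is $Z(F)=\phi_F^{-1}(D)/\Sigma_3$. It is cut out transversely for generic $F$, and in generic families, because $F$ can be perturbed independently near the three pairs in a triple. Munson obtains its bundle data from the equations $F(x_2,x_3)=sF(x_3,x_1)=tF(x_1,x_2)$, with $s,t>0$. Our equations are the same, with the positive coefficients normalized symmetrically.

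\begin{rem}
Two points in \cite{Mu} call for a convention. First, manifolds and cobordisms are kept away from the fat diagonal, as in \S3.3 and \S5 there. Second, each unordered triple is counted once, as in the description of $\kappa$ which opens \S3.3 and in the computation of \S4.2.2. Taken literally, the formula for $Z$ in \S3.3 divides the ordered triples by a transposition only, which would give a threefold cover of $Z(F)$.
\end{rem}

\section{Proof of Theorem \ref{main}}

By Lemma \ref{extend}, the square of Theorem \ref{main} is the outer square of a strictly commutative diagram
\begin{equation}\label{two}
\begin{CD}
\emb(M) @>\phi>> \Gamma(M;X_0,X_0) @>c>> \Gamma(M;Y_0,Y_0)\\
@VVV @VVV @VVV\\
I(M) @>\phi>> \Gamma(M;X,X_0) @>c>> \Gamma(M;Y,Y_0).
\end{CD}
\end{equation}
Let $J(M)$ be the homotopy pullback in the left square. This is the space described in Theorem \ref{model}.

\begin{proof}[Proof of Theorem \ref{main} for $n-m\geq3$]
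In Section \ref{left} we identify $\emb(M)\to J(M)$ with $\emb(M)\to\T_3\emb(M)$. By Theorem \ref{gk}, the left square is then $(3n-4m-5)$-cartesian. In Section \ref{right} we show that the right square is $(3n-3m-5)$-cartesian. The theorem follows from (a).
\end{proof}

\subsection{Triangles and the model for $\T_3\emb(M,\RR^n)$}\label{left}

Let $\conf_3(\RR^n)$ be the space of ordered triples of distinct points in $\RR^n$.

\begin{lem}\label{triangle}
The map $\conf_3(\RR^n)\to X_0$ which sends $(y_1,y_2,y_3)$ to the directions of $y_2-y_3$, $y_3-y_1$, $y_1-y_2$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Up to translation, a configuration is a triple $v$ of nonzero vectors with sum zero, and the map is $\gamma(v)_i=v_i/|v_i|$. For $u\in X_0$ the mean $\bar u=(u_1+u_2+u_3)/3$ has length less than $1$. The vectors
$$
\delta(u)_i=u_i-\bar u
$$
are therefore nonzero, and they have sum zero. We claim that $\delta$ is a homotopy inverse to $\gamma$.

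If $u=\gamma(v)$, then $v_i$ and $u_i-\bar u$ both have positive inner product with $u_i$. So the straight line from $v$ to $\delta\gamma(v)$ consists of triples of nonzero vectors with sum zero.

In the other order, take the directions of the vectors $u_i-t\bar u$ for $0\leq t\leq1$. Seen from a point inside a sphere, distinct points of the sphere lie in distinct directions. So this is a path in $X_0$ from $u$ to $\gamma\delta(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
The left square of (\ref{two}) is natural for open subsets $U\subset M$, and $J$ is polynomial of degree $\leq3$ by Lemma \ref{poly}. By Theorem \ref{weiss}, it is enough to show that this square is cartesian when $U$ is a disjoint union of at most three copies of $\RR^m$.

Let $K\subset U[3]$ be the union of the components in which some two of the points lie in the same ball. It contains the whole boundary. Multiplication by $t\in(0,1]$ in each ball preserves directions and ratios within that ball, so it extends to $t=0$ as an equivariant deformation of $K$. This deformation preserves $\partial K$ and ends in $\partial K$. Hence $\partial K\to K$ is an equivariant homotopy equivalence. By (\ref{pair}), $K$ contributes the same factor $\map^{\Sigma_3}(\partial K,X_0)$, up to equivalence, to $\Gamma(U;X_0,X_0)$ and to $\Gamma(U;X,X_0)$.

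If there are at most two balls, then $K=U[3]$. Both vertical maps of the square are then equivalences, and it is cartesian.

If there are three balls $U_1,U_2,U_3$, the rest of $U[3]$ is $\Sigma_3\times U_1\times U_2\times U_3$. Evaluation at the triple of centers therefore makes the right square below cartesian:
$$
\begin{CD}
\emb(U) @>>> \Gamma(U;X_0,X_0) @>>> X_0\\
@VVV @VVV @VVV\\
I(U) @>>> \Gamma(U;X,X_0) @>>> X.
\end{CD}
$$
Restriction to the balls and evaluation at their centers give equivalences
$$
\emb(U)\simeq\prod_i\emb(U_i)\times\conf_3(\RR^n),\qquad I(U)\simeq\prod_iI(U_i)\times X.
$$
The first comes from shrinking the balls. The second holds because an element of $I(U)$ consists of elements of the $I(U_i)$ and arbitrary smooth maps $U_i\times U_j\to\RR^n\setminus0$ for $i<j$. Since $\emb(U_i)\simeq I(U_i)$, Lemma \ref{triangle} shows that the outer square is cartesian. By (a), so is the left square.
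\end{proof}

\subsection{Passage to cobordism}\label{right}

\begin{lem}\label{stable}
For $n\geq2$, the square given by $c:(X,X_0)\to(Y,Y_0)$ is $(3n-5)$-cartesian.
\end{lem}

\begin{proof}
Fix a unit vector $p$. The last coordinate makes $(X,X_0)$ a bundle of pairs over $S^{n-1}$, with fiber
$$
B=S^{n-1}\times S^{n-1}\times\{p\},\qquad B_0=B\setminus\{(p,p,p)\}\simeq S^{n-1}\vee S^{n-1}.
$$
Thus $B_0\to B$ and $X_0\to X$ have the same homotopy fibers, and it suffices to treat $(B,B_0)$. Extend $c$ over the cone $CB_0$ using a contraction in $Y_0$. This gives
$$
\begin{CD}
B_0 @>>> CB_0 @>>> Y_0\\
@VVV @VVV @VVV\\
B @>>> B\cup CB_0 @>\bar c>> Y.
\end{CD}
$$
The left square is a homotopy pushout whose initial maps are $(n-1)$-connected and $(2n-3)$-connected. By (b) it is $(3n-5)$-cartesian.

By (\ref{zeros}), the map $B\times S^P\to S^W$ adjoint to $c$ has a single zero. Its derivative there is
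$$
(w_1,w_2,a)\mapsto[\,w_1+a_1p,\ w_2+a_2p,\ a_3p\,],\qquad w_1,w_2\perp p,\quad a\in P.
$$
If the three entries agree, then $w_1=w_2=0$ and $a=0$. So the derivative is an isomorphism, and the adjoint has degree $\pm1$. The map $B\to B\cup CB_0\simeq S^{2n-2}$ also has degree $\pm1$. Hence $\bar c$ represents a generator of $\pi_{2n-2}QS^{2n-2}$, and by (c) it is $(4n-5)$-connected. The right square has contractible top row, so it is $(4n-6)$-cartesian. Since $4n-6\geq 3n-5$, the lemma follows from (a).
\end{proof}

\begin{prop}
For $n\geq 2$, the right square of (\ref{two}) is $(3n-3m-5)$-cartesian.
\end{prop}

\begin{proof}
Let $\psi\in\Gamma(M;X,X_0)$. Both $\Gamma(M;X_0,X_0)$ and $\Gamma(M;X,X_0)$ fiber over $\map^{\Sigma_3}(\partial M[3],X_0)$, so we may compute the vertical homotopy fiber over $\psi$ with the boundary values held fixed. It is then a space of sections over $M[3]/\Sigma_3$, prescribed on the boundary, of the fibration whose fiber at $x$ is the homotopy fiber of $X_0\to X$ over $\psi(x)$. The same holds for $(Y,Y_0)$ and $c\psi$. By Lemma \ref{stable} the map between these fibrations is $(3n-5)$-connected on fibers. The base has dimension $3m$, so (d) gives the result.
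\end{proof}

This completes the proof for $n-m\geq3$, the range in which \cite{Mu} quotes the convergence theorem. It also shows that whenever $n-m\geq2$, the map $F$ lifts to $\T_3\emb(M)$ if and only if $Z(F)$ is null-cobordant.

\section{Codimension less than three}\label{low}

If $n-m\leq2$, then $3n-4m-5$ is negative, and there is nothing to prove, unless $(m,n)$ is $(0,2)$ or $(1,3)$. Theorem \ref{gk} does not cover these two cases. We check them directly, so that Theorem \ref{main} holds with no restriction on codimension. Write $H(M)$ for the homotopy fiber of $\kappa$ over the empty manifold.

\subsection{Points in the plane}

Here $M$ is finite, and we must show that $\emb(M)\to H(M)$ is $1$-connected. Up to equivalence, $I(M)$ is a product of circles indexed by the pairs in $M$, and $C_3(M)$ is a product of copies of $QS^2$ indexed by the triples. So $H(M)$ is connected, and there is an exact sequence
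$$
0\to\ZZ^{\text{triples}}\to\pi_1H(M)\to\ZZ^{\text{pairs}}\to0,
$$
natural for restriction to subsets of $M$. Pure braids map onto $\ZZ^{\text{pairs}}$ by their winding numbers. When $M$ has three points the theorem holds by Lemmas \ref{triangle} and \ref{stable}. There are therefore pure three-strand braids $\beta_\pm$, with winding numbers zero, which map to $\pm1\in\ZZ$.

In general, move a given triple into a disk containing no other point, and perform $\beta_+$ there. The resulting braid is trivial on every other triple, so it maps to a generator of the summand of $\ZZ^{\text{triples}}$ belonging to the given one. Hence $\pi_1\emb(M)\to\pi_1H(M)$ is onto.

\subsection{Curves in space}

Here we must show that every component of $H(M)$ contains an embedding.

First, every component of $I(M)$ does. Indeed, $F\mapsto F/|F|$ defines a map $I(U)\to\map^{\Sigma_2}(U[2],S^2)$. It is an equivalence on one or two intervals, where both sides are $S^2$ or $(S^2)^3$ up to homotopy. The target has degree $\leq2$ by the proof of Lemma \ref{poly}, so the map is an equivalence for $U=M$ by Theorem \ref{weiss}. The target is the space of sections of an $S^2$-bundle over the surface $M[2]/\Sigma_2$, whose only closed components are the products of two different circles of $M$. So components of $I(M)$ are classified by the degrees on these tori. For an embedding these degrees are the linking numbers, which can be prescribed arbitrarily.

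Every component of $H(M)$ is thus represented by an embedding $f$ and an element of $\pi_1C_3(M)$. This group is generated by signed points of $\binom M3$. Moving $f$ along a path in $I(M)$ to another embedding changes the element by the zero set of the path. So it suffices, given $f$, a triple and a sign, to find such a path whose zero set is cobordant to that signed triple.

After an isotopy, $f(M)$ meets the cylinder $D^2\times[-1,1]$ in three vertical segments, one through each point of the triple. Obtain $f'$ by inserting $\beta_\pm$ in the cylinder without changing heights. Put $f_t=(1-t)f+tf'$, and let $b_i(z,t)\in D^2$ be the position of the $i$th strand of $f_t$ at height $z$. Since the winding numbers vanish, there are smooth maps
$$
g_{ij}=-g_{ji}:[-1,1]\times[0,1]\to\RR^2\setminus0
$$
which agree with $b_i-b_j$ near the boundary of the rectangle. Choose them generically. By the choice of $\beta_\pm$, the points where $g_{23},g_{31},g_{12}$ have a common direction have signed count $\pm1$.

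Let $\chi$ be a narrow even bump function with $\chi(0)=1$. Define $F_t(x,y)=f_t(x)-f_t(y)$, except that when $x$ and $y$ lie on strands $i\neq j$ at heights $z$ and $z'$, we add the horizontal vector
$$
\chi(z-z')\,(g_{ij}-b_i+b_j)\big(\tfrac{z+z'}2,t\big).
$$
For $z=z'$ this makes $F_t(x,y)=(g_{ij}(z,t),0)\neq0$. So $F_t$ is a path of isovariant maps from $f$ to $f'$.

The vertical component of $F_t$ is a difference of heights. The three vectors of a triple can therefore have a common direction only if its three points have equal height. If at most one of them lies in the cylinder, the three vectors have sum zero. If exactly two do, a common direction would put the third point between those two, contrary to the convexity of the cylinder. So the zeros of the path are exactly those counted by the $g_{ij}$, and they lie in the component of $\binom M3$ containing the given triple. The two equations which make the heights equal are nondegenerate and contribute the same sign at every zero. The signed count is thus $\pm1$, and the choice between $\beta_+$ and $\beta_-$ gives either sign. This finishes the proof of Theorem \ref{main} in all dimensions. \qed

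\end{document}
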